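\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\newcommand{\indic}[1]{1_{\{#1\}}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\begin{document}

\title{On Deaths by Random Connection\\ with General Response Functions\\ and Initial Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatial birth and death process of Baccelli, Mathieu and Norros, in which points fall on $\R^d$ at a constant rate and $y$ kills $x$ at rate $f(x-y)$. Its stationary regime was known to exist, and to attract motion invariant initial conditions, when $f$ is radial, integrable, bounded and non-increasing. We prove that it is enough for $f$ to be even and integrable. We then drop the invariance of the initial condition. Under a mild tail condition, we characterize the functions $f$ for which the convergence is uniform over all initial conditions, and we show that it is then exponential. This covers every non-increasing $f$ with an integrable tail, however singular at the origin. Finally, we show that the two extensions cannot be combined: for a bounded, exponentially decaying $f$, there is an initial configuration which is not attracted by the stationary regime.
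\end{abstract}

\section{Introduction}

This paper is about the long time behavior of a population in $\R^d$ which is fed by a homogeneous Poisson rain, and in which each point $y$ kills each other point $x$ at rate $f(x-y)$. There is no other cause of death. The model comes from peer to peer networking \cite{BMNV13}.

Baccelli, Mathieu and Norros \cite[Theorem 7]{BMN14} (see also \cite{BMN17}) constructed a stationary regime and proved convergence to it from a class of motion invariant initial conditions. They assume that the response function $f$ is radial, integrable, non-increasing and bounded. They need only integrability to build the dynamics, and they pose the question of convergence for a general initial point process \cite[Section 2.2]{BMN14}.

The main results of the present paper, valid for all birth rates and all even $f$ which do not vanish almost everywhere, are the following.
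\begin{itemize}
\item[(i)] If $f$ is integrable, there is a stationary regime of finite intensity. Every translation invariant solution of finite initial intensity converges to it, locally in total variation (Theorem \ref{thm:inv}).
\item[(ii)] Suppose that $1\wedge f$ has a summable envelope. Then the convergence is uniform over \emph{all} initial conditions if and only if every large enough subset of the unit cube contains a pair whose interaction is bounded away from zero. In that case it is exponentially fast, and there is no other stationary distribution, invariant or not (Theorems \ref{thm:unif} and \ref{thm:nec}). This covers all the functions treated in \cite{BMN14}, as well as non-integrable ones such as $\|x\|^{-\gamma}$ with $\gamma>d$.
\item[(iii)] The natural common extension of (i) and (ii) is false. There are a function $f(x)\le e^{-|x|}$ on $\R$ and an initial configuration for which the process is uniquely defined and does not converge to the stationary regime (Theorem \ref{thm:counter}).
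\end{itemize}

Several earlier works deal with related dynamics. Garcia and Kurtz \cite{GK06} proved exponential ergodicity under a contraction condition, when the interaction is in the births. Kondratiev and Kozitsky \cite{KK16} obtained moment bounds, uniform in time, for the present dynamics with a bounded continuous kernel, whose value at the origin acts as an effective mortality. Manjrekar \cite{Man16,Man18} adapted the method of \cite{BMN14} to a hard-core process and to a matching process with impatience.

We take three things from \cite{BMN14}: the pathwise construction, the coupling by zombies and antizombies, and the observation that two terms cancel in the evolution of the pressure felt by these points. Two obstacles remain. First, if $f$ vanishes near the origin, a large cluster does not thin itself out, and it is not clear that the density stays bounded. We show that newborn points erode such clusters because the interaction graph has odd cycles. Odd cycles play a similar role in the stability of matching queues \cite{MM16}. Second, without invariance there is no mass transport principle, and discrepancies may flow in from far away. We control this flow by weights which use only the commutativity of $\Z^d$, in the spirit of the Choquet--Deny theorem \cite{CD60}, so that no moment of $f$ is needed.

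Sections \ref{sec:model} and \ref{sec:finite} define and construct the process. Section \ref{sec:coupling} describes the coupling. Section \ref{sec:dens} bounds the densities, and Section \ref{sec:diff} derives differential inequalities for the weighted discrepancies. These are combined in Section \ref{sec:stat} to obtain the positive results. The negative results are in Section \ref{sec:sharp}. The appendix contains two technical proofs and a table of notation.

\section{Model}\label{sec:model}

\subsection{Model Description}

A \emph{configuration} is a locally finite subset $\phi$ of $\R^d$, also seen as a counting measure. Its \emph{pressure} at $x$ is
$$\pi_\phi(x)=\sum_{y\in\phi}f(x-y).$$
We write $C_i=i+[0,1)^d$ for $i\in\Z^d$. The word \emph{invariant} refers to translations of space, and \emph{stationary} to translations of time. The intensity of an invariant point process $\mathcal X$ is $\beta_{\mathcal X}$.

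Births are given by the \emph{rain} $\Psi$, a Poisson process of intensity $\lambda>0$ on $\R^d\times\R$, with points $p=(x_p,b_p)$. When the process starts at time $t_0$, we use the rain after $t_0$, together with the points of an initial configuration, for which $b_p=t_0$. We often identify a point with its location.

Given the points, each ordered pair $(q,p)$ carries an independent Poisson process $N_{qp}$ on $(b_p\vee b_q,\infty)$, of rate $f(x_p-x_q)$. Its atoms are the \emph{shots} of $q$ at $p$. The rain and the shots form the \emph{input}.

\subsection{Problem Statement}

A \emph{solution} is a non-anticipating family of death times $d_p\in(b_p,\infty]$ such that
\begin{equation}\label{eq:sol}
d_p=\min\{t:\ t\in N_{qp}\text{ and }d_q\ge t\text{ for some }q\},
\end{equation}
with $\min\emptyset=\infty$. Its state at time $t$ is $\Phi_t=\{x_p:b_p\le t<d_p\}$. Non-anticipating means that $\Phi$ and the input are adapted to a filtration $(\cF_t)$ satisfying the usual conditions, and that, given $\cF_t$, the births and shots after $t$ have the law described above. The same then holds at stopping times. A living point $x$ dies at rate $\pi_{\Phi_t}(x)$.

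Solutions start at time $0$ unless otherwise stated. A solution is \emph{invariant} if the joint law of its initial condition, input and death times is invariant. A \emph{stationary distribution} is a law $\mu$ such that, for some solution, $\Phi_t$ has law $\mu$ for all $t$. We ask whether such a law exists, whether it is unique, and which solutions converge to it.

We use the Mecke formula \cite{LP17} and the compensation formula freely. We also use the mass transport principle \cite{LT09} in the following form: if the point processes $\mathcal X,\mathcal Y$ and the random function $G\ge0$ are jointly invariant, then
$$\E\sum_{x\in\mathcal X\cap C_0}\sum_{y\in\mathcal Y}G(x,y)=\E\sum_{y\in\mathcal Y\cap C_0}\sum_{x\in\mathcal X}G(x,y).$$

\subsection{Assumptions on the Response Function}

\begin{itemize}
\item {\bf Assumption 0}: $f:\R^d\to[0,\infty)$ is Borel and even, $f(0)=0$, and
$$0<a_0:=\int(1\wedge f)<\infty.$$
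\item {\bf Assumption 1}: $a:=\int f<\infty$.
\item {\bf Assumption C} (crowding): there are $n_0\ge2$ and $c_0>0$ such that any $n_0$ distinct points of $C_0$ include two, $x$ and $y$, with $f(x-y)\ge c_0$.
\item {\bf Assumption E} (envelope): $\sum_{j\in\Z^d}(1\wedge\bar f_j)<\infty$, where $\bar f_j$ is the supremum of $f$ on $j+(-1,1)^d$.
\end{itemize}

Assumption 0 is in force throughout. The finiteness of $a_0$ is the condition for a homogeneous Poisson process to exert a finite pressure. If $f$ is a non-increasing function of $\|x\|>0$, then Assumption 0 implies Assumption C, by the pigeonhole principle, and Assumption E, by comparison of the sum with an integral. The indicator of $\{1\le\|x\|\le2\}$ satisfies Assumptions 1 and E, but not C.

The letters $c$ and $K$ denote positive finite constants which may change from line to line. Unless otherwise stated, they depend only on $d$, $\lambda$ and $f$.

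\section{Solutions on a Finite Time Horizon}\label{sec:finite}

Let $T_{pq}$ be the first shot between $p$ and $q$, in either direction. We call it their \emph{duel}. It is the connection time of \cite{BMN14}. Later shots between $p$ and $q$ have no effect, since one of the two is then dead.

A \emph{chain} is a sequence of points with $T_{p_1p_2}>T_{p_2p_3}>\cdots$. The following estimate is a variant of the usual first moment bound for descending chains \cite{HM96}.

\begin{lem}\label{lem:chain}
Let $T\ge1$ and $n\ge2$. The mean number of chains of $n$ distinct rain points born in $(0,T]$, with $x_{p_1}\in C_0$ and $T_{p_1p_2}\le T$, is at most $(KT^2)^n/\lfloor n/2\rfloor!$.
\end{lem}

\begin{proof}
By the Mecke formula, we may take the birth times independent and uniform on $(0,T]$, multiply by $(\lambda T)^n$, and integrate over the locations. Write $T_{p_ip_{i+1}}=b_{p_i}\vee b_{p_{i+1}}+E_i$. After integration, the constraints $E_i\le T$ contribute at most $(2Ta_0)^{n-1}$. Given the locations and the $E_i$, the $k=\lfloor n/2\rfloor$ duels with $i$ odd are independent, with densities at most $2/T$. So they are decreasing and lie in $(0,T]$ with probability at most $2^k/k!$.
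\end{proof}

The \emph{investigation set} of $p$ at time $t$ consists of the points on the chains with $p_1=p$ and $T_{p_1p_2}\le t$. An initial condition is \emph{admissible} if all these sets are a.s.\ finite. Then \eqref{eq:sol} has a unique solution: the state of $p$ at time $t$ is found by treating the finitely many duels on these chains in chronological order. This is the Sheriff algorithm of \cite{BMN14}. It commutes with translations, so an admissible invariant initial condition gives an invariant solution.

Every finite configuration is admissible. Indeed, each point has finitely many duels before $t$. An infinite investigation set would give an infinite chain, by K\"onig's lemma, and this chain would visit each point finitely often. Erasing its loops and an initial segment would leave an infinite chain of distinct rain points, which Lemma \ref{lem:chain} excludes.

We denote by $\Phi^s$ the solution started empty at time $s$. Our convergence results do not require admissibility, and the next lemma, proved in Appendix \ref{app:exist}, provides many more solutions.

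\begin{lem}\label{lem:exist}
If $\pi_\phi(x)<\infty$ for all $x\in\phi$ and for almost all $x\in\R^d$, then there is a solution started from $\phi$. In particular, if $f$ has bounded support, there is a solution started from every configuration.
\end{lem}

\section{Coupling with the Empty Initial Condition}\label{sec:coupling}

\subsection{Regular and Special Points}

Let $\Phi$ be a solution. Following \cite[Section 4]{BMN14}, we compare it with the solution $\Phi^0$ driven by the same input. The points of $\cR_t=\Phi_t\cap\Phi^0_t$ are \emph{regular}. Those of the symmetric difference $\cS_t$ are \emph{special}. They are of two kinds, zombies and antizombies, according to the system in which they are alive. We put $\widetilde\Phi_t=\Phi_t\cup\Phi_t^0$.

Initial points are special, and rain points are born regular. A shot between two points of $\widetilde\Phi_t$ acts as follows.
\begin{itemize}
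\item If the shooter is regular, the target is removed.
\item If the shooter is special and the target regular, the target becomes special, of the opposite kind. We call it a \emph{child} of the shooter.
\item If both are special and of the same kind, the target is removed. We say that it is \emph{cancelled}.
\item If they are of opposite kinds, nothing happens.
\end{itemize}

We write $r_t(x)=\pi_{\cR_t}(x)$. For $z\in\cS_t$, let $\sigma_t(z)$ be the pressure on $z$ of the special points of its own kind. Thus $r_t(z)+\sigma_t(z)$ is the pressure on $z$ in the system where it is alive.

Let $\nu(I)$ be the mean number of points of $C_0$ cancelled during the time interval $I$. The next identity is from \cite[Section 6.1]{BMN14}.

\begin{lem}\label{lem:balance}
If $\Phi$ is invariant and $\beta_{\Phi_0}<\infty$, then $\beta_{\cS_t}+\nu(0,t]=\beta_{\Phi_0}$.
\end{lem}

\begin{proof}
In $C_0$, children appear at mean rate $\E\sum_{y\in\cR_t\cap C_0}\pi_{\cS_t}(y)$, and special points are removed by regular ones at mean rate $\E\sum_{z\in\cS_t\cap C_0}\pi_{\cR_t}(z)$. These rates are equal by mass transport, and their integrals over $(0,t]$ are at most $\lambda t$.
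\end{proof}

\subsection{Cancellation along Odd Cycles}

In \cite{BMN14}, cancellations are produced by triangles. A general $f$ may allow no triangle, but it always allows an odd cycle.

Fix a bounded symmetric set $A$ of positive measure and a positive multiple $h$ of $1_A$ with $h\le f$. The function $h*h$ is continuous and positive at $0$. Hence $h^{*m}>0$ on $A$ for some even $m\ge2$, which we fix. Then
\begin{equation}\label{eq:odd}
h^{*m}\text{ and }h^{*(m+1)}\text{ are continuous and positive at }0.
\end{equation}
Put $u_0=u_{m+1}=0$. By \eqref{eq:odd}, the set of $(u_1,\dots,u_m)$ with $u_{i+1}-u_i\in A$ for $0\le i\le m$ has positive measure. Fix a subset $\Gamma$ of it, of positive measure, on which all the $f(u_i-u_j)$ are bounded.

\begin{lem}\label{lem:cancel}
Let $\tau$ be a bounded stopping time, and let $z\in\cS_\tau$ be chosen $\cF_\tau$-measurably. Given $\cF_\tau$, the probability that $z$ is cancelled during $(\tau,\tau+2]$ is at least
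$$c\,e^{-2(r_\tau(z)+\sigma_\tau(z))}\int_\Gamma\exp\Big(-2\sum_{i=1}^m\pi_{\widetilde\Phi_\tau}(z+u_i)\Big)du.$$
\end{lem}

\begin{proof}
Consider tuples $(p_1,\dots,p_m)$ of rain points born in $(\tau,\tau+1]$ at the locations $z+u_i$, with $u\in\Gamma$. Call such a tuple good if the following hold during $(\tau,\tau+2]$.
\begin{enumerate}
\item The shots among $z,p_1,\dots,p_m$ are exactly $z\to p_1$, $p_1\to p_2$, \dots, $p_m\to z$. They occur in this order, after $\tau+1$.
\item No other point born after $\tau$ shoots at any of these $m+1$ points.
\item No point of $\widetilde\Phi_\tau\setminus\{z\}$ shoots at any $p_i$, and no point counted in $r_\tau(z)+\sigma_\tau(z)$ shoots at $z$.
\end{enumerate}
The points of a good tuple become special one after the other, with alternating kinds. Since $m$ is even, $p_m$ has the kind of $z$, and so it cancels $z$.

There is at most one good tuple: it is recovered by starting from $z$ and repeatedly following back the only shot received from a point born after $\tau$. The probability that a good tuple exists is therefore the mean number of good tuples, which the Mecke formula gives.

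For fixed $u\in\Gamma$ and fixed birth times, the three conditions are independent. The first has probability at least $c$, by the choice of $\Gamma$. The second has probability at least $e^{-4\lambda(m+1)a_0}$. The third gives the two exponential factors of the statement.
\end{proof}

\section{Bounds on Transient Densities}\label{sec:dens}

\subsection{Integrable Response Functions}\label{ss:int}

In this subsection Assumption 1 holds. Changing the unit of time, we may suppose that $a=1$. We first turn \eqref{eq:odd} into a strict form of Jensen's inequality. Put
$$\gamma=2\int h^{*m}\wedge h^{*(m+1)}>0,$$
and define $\delta>0$ by $(1+4\delta)^2=1+\gamma^2/(m^2+4)$.

\begin{lem}\label{lem:gap}
Let $g\ge h$ be an even probability density, and let $\rho\ge0$ be an invariant random field with mean $\beta<\infty$. Then
$$\E\sqrt{(g*\rho^2)(0)+\rho(0)\,(g*\rho)(0)}\ \ge\ (1+4\delta)\beta.$$
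\end{lem}

\begin{proof}
For an invariant field $X$, write $\|X\|=\E|X(0)|$. Convolution with $g$ is a contraction for this norm. Put $\bar\rho=g*\rho$, $v=(g*\rho^2-\bar\rho^2)^{1/2}$ and $v'=(\rho\bar\rho)^{1/2}$. The expression under the root is $\bar\rho^2+v^2+v'^2$. By convexity of the Euclidean norm, the expectation is at least
$$\big(\beta^2+\|v\|^2+\|v'\|^2\big)^{1/2}.$$

Since $v(0)\ge\int g(x)|\rho(x)-\bar\rho(0)|\,dx$, invariance gives
$$\|v\|\ge\int g(x)\,\E|\rho(0)-\bar\rho(-x)|\,dx\ge\|\rho-g^{*2}*\rho\|.$$
By telescoping, both $\|\rho-g^{*m}*\rho\|$ and $\|\bar\rho-g^{*(m+1)}*\rho\|$ are at most $\frac m2\|v\|$. Moreover $\int|g^{*m}-g^{*(m+1)}|\le2-\gamma$. Hence
$$2\beta-2\|v'\|\le2\beta-2\|\rho\wedge\bar\rho\|=\|\rho-\bar\rho\|\le m\|v\|+(2-\gamma)\beta.$$
Thus $\gamma\beta\le m\|v\|+2\|v'\|$. By Cauchy--Schwarz, $\|v\|^2+\|v'\|^2\ge\gamma^2\beta^2/(m^2+4)$.
\end{proof}

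We need a version of this for point processes. Tessellate $\R^d$ by cubic cells of side $\ell\le1$, with an independent uniform shift which is included in $\cF_0$. For a configuration $\phi$, let $\rho_\phi(x)$ be $\ell^{-d}$ times the number of its points in the cell of $x$. For a function $f_1\le f$, put
$$H_\phi(y)=\sum_{x\in\phi}f_1(x-y)\big(\rho_\phi(x)+\rho_\phi(y)\big).$$
In Appendix \ref{app:disc} we deduce from Lemma \ref{lem:gap} that $\ell$ and a bounded $f_1\ge0$ of bounded support can be chosen so that
\begin{equation}\label{eq:gap}
\E\sqrt{H_{\mathcal X}(0)}\ge(1+\delta)\beta_{\mathcal X}
\end{equation}
for every invariant point process $\mathcal X$ of finite intensity, independent of the shift. We fix this choice.

\begin{prop}\label{prop:dens}
Under Assumption 1, $\beta^*:=\sup_{t\ge0}\beta_{\Phi^0_t}<\infty$.
\end{prop}

\begin{proof}
In this proof we write $\Phi$ for $\Phi^0$, and $\beta_t\le\lambda t$ for its intensity. For an integer $T\ge1$, let $\bar\beta=T^{-1}\int_0^T\beta_t\,dt$. We estimate in two ways
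$$I=\E\int_0^{T+1}\sum_{x\in\Phi_t\cap C_0}\rho_{\Phi_t}(x)\,\pi_{\Phi_t}(x)\,dt,$$
which counts the deaths, each weighted by the local density just before it.

\emph{Upper bound.} Each cell starts empty. So its count has made at least as many jumps from $N$ to $N+1$ as from $N+1$ to $N$. Give both jumps the weight $(N+1)\ell^{-d}$, and take means per unit volume. This gives
\begin{equation}\label{eq:upper}
I\le\lambda\int_0^{T+1}(\beta_t+\ell^{-d})\,dt\le\lambda T\bar\beta+KT.
\end{equation}

\emph{Lower bound.} By mass transport, we may assign both terms of each pair to its younger point:
$$I=\E\sum_{q:\,x_q\in C_0}\int_0^{T+1}\indic{q\in\Phi_t}\sum_{p\in\Phi_t:\,b_p<b_q}f(x_p-x_q)\big(\rho_{\Phi_t}(x_p)+\rho_{\Phi_t}(x_q)\big)dt.$$
We keep only the points $q$ with $b_q\le T$. For such a $q$, let $\phi=\Phi_{b_q-}$ and $\phi'=\phi\cap\Phi_{b_q+1}$, and put
$$\pi_q=\pi_\phi(x_q),\qquad H_q=H_\phi(x_q),\qquad H'_q=H_{\phi'}(x_q)\le H_q.$$

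Fix $L\ge1\vee\lambda$ with $(1-e^{-L})^{-1}\le1+\delta$. Consider the delay after $b_q$ of the first shot at $q$ from a point of $\phi$ or a point born later, whether or not the shooter is still alive. Let $\tau_q$ be the minimum of this delay and $L/(\pi_q+L)$. Since $\tau_q\le1$, the term of $q$ in $I$ is at least $\tau_qH'_q$.

By Jensen's inequality, for $s<L/(\pi_q+L)$,
$$\P(\tau_q>s\mid\cF_{b_q})\ge e^{-\pi_qs-\lambda s^2/2}\ge e^{-(\pi_q+L)s}.$$
Hence $u_q:=1/\E[\tau_q\mid\cF_{b_q}]$ satisfies $u_q\le(1+\delta)(\pi_q+L)$, and $\tau_qu_q\le K$. From $H'_q\ge2u_q\sqrt{H'_q}-u_q^2$ we get
$$\tau_qH'_q\ge\tau_qu_q\big(2\sqrt{H_q}-u_q\big)-K\sqrt{H_q-H'_q}.$$
Given $\cF_{b_q}$, the factor $\tau_qu_q$ has mean $1$. We sum over $q$ and use the compensation formula, \eqref{eq:gap} and $\E\pi_{\Phi_t}(0)=\beta_t$. This gives
\begin{equation}\label{eq:lower}
I\ge(1+\delta)\lambda T\bar\beta-KT-K\,\E\sum_q\sqrt{H_q-H'_q}.
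\end{equation}

\emph{The error term.} There is a ball $B\supset C_0$ such that, for $y\in C_0$, $H_\phi(y)$ is a sum of bounded terms indexed by the ordered pairs of points of $\phi\cap B$, equal points included. Let $A_k$ be the number of births in $B$ during $(k,k+1]$, and $D_k$ the number of deaths in $B$ during $(k,k+2]$. If $b_q\in(k,k+1]$, then
$$H_q-H_q'\le K(\Phi_k(B)+A_k)D_k.$$
The variable $A_k$ is Poisson and independent of $\Phi_k$. There are no more deaths than births, so $\sum_{k<T}\E D_k\le KT$. Also $\beta_k\le\lambda+\int_{k-1}^k\beta_t\,dt$ for $k\ge1$. By Cauchy--Schwarz,
\begin{align*}
\E\sum_q\sqrt{H_q-H'_q}&\le K\Big(\sum_{k<T}\E\big[A_k^2(\Phi_k(B)+A_k)\big]\Big)^{1/2}\Big(\sum_{k<T}\E D_k\Big)^{1/2}\\
&\le KT\sqrt{\bar\beta+1}.
\end{align*}

Comparing \eqref{eq:upper} and \eqref{eq:lower}, we find $\delta\bar\beta\le K\sqrt{\bar\beta+1}$. So $\bar\beta\le K$ for all $T$.

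Finally, Lemma \ref{lem:balance} applied to $\Phi^{-s}$ gives $\beta_{t+s}\le\beta_t+\beta_s$. Averaging over $t+s=T$ yields $\beta_T\le2\bar\beta$. Between two integers, $\beta_t$ increases by at most $\lambda$.
\end{proof}

\subsection{Crowding}

Under Assumption C, the death rate in a cube is quadratic, as in \cite[Section 5.1]{BMN14}. The process then comes down from infinity, like other coalescing systems \cite{AS12}.

\begin{prop}\label{prop:mom}
Under Assumption C, for every solution $\Phi$, every union $\Lambda$ of $k$ cubes $C_i$, and all $s\ge0$ and $t\ge s+1$,
$$\E\big[e^{\Phi_t(\Lambda)}\mid\cF_s\big]\le e^{Kk}.$$
\end{prop}

\begin{proof}
Suppose that a cube holds $N\ge n_0$ points. By counting its subsets of size $n_0$, we see that at least $\binom N2/\binom{n_0}2$ pairs interact at a rate of at least $c_0$. So, for all $N$, the total death rate in the cube is at least $cN^2-K$.

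By Cauchy--Schwarz, the drift of $Y_t=e^{\Phi_t(\Lambda)}$ is then at most
$$Y_t\big(Kk-ck^{-1}\log^2Y_t\big).$$
All conditional means are finite, because $\Phi_t(\Lambda)$ is at most $\Phi_s(\Lambda)$ plus a Poisson variable. Since $y\log^2y$ is convex on $[1,\infty)$, the function $u(t)=k^{-1}\log\E[Y_t\mid\cF_s]$ satisfies $u'\le K-cu^2$. Therefore $u(t)\le\sqrt{K/c}+1/(c(t-s))$, whatever the value of $u(s)$.
\end{proof}

\section{Differential Inequalities for Weighted Special Points}\label{sec:diff}

In this section Assumptions C and E hold, and $\Phi$ is an arbitrary solution. We fix $\epsilon\in(0,1)$ and a large horizon $T$, and put $n=\lceil T^5\rceil$.

\subsection{Weights}

The set $J=\{j\in\Z^d:\bar f_j\ge1\}$ is finite. Define
$$\theta_j=e^{-1/n}\quad(j\in J),\qquad\theta_j=\frac{T\bar f_j}{\epsilon+T\bar f_j}\quad(j\notin J).$$
Let $k=(k_j)_{j\in\Z^d}$ range over the finitely supported families of non-negative integers. Write $\theta^k=\prod_j\theta_j^{k_j}$ and $\langle k\rangle=\sum_jk_jj$, and let $|k|$ be the number of $j$ with $k_j\ge1$. The weight of the cube $C_i$ is
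$$w_i=\sum_{k:\,\langle k\rangle=i}\theta^k.$$
The term $k=0$ shows that $w_0\ge1$. For fixed $M\ge1$ and fixed $\epsilon$,
\begin{equation}\label{eq:mass}
\sum_kM^{|k|}\theta^k=\prod_j\Big(1+\frac{M\theta_j}{1-\theta_j}\Big)\le(1+Mn)^{|J|}\prod_{j\notin J}\Big(1+\frac{MT\bar f_j}\epsilon\Big)=e^{o(T)}.
\end{equation}
The last step is dominated convergence for $\sum_{j\notin J}T^{-1}\log(1+MT\bar f_j/\epsilon)$.

The \emph{generation} of a special point is $0$ for an initial point, and one more than that of its parent otherwise. A line of ancestors is a chain, so generations are finite by Lemma \ref{lem:chain}.

A special point $z\in C_i$ gets the weight
$$W_z=e^{-\gen(z)/n}w_i.$$
For a regular point $y$, let $W_{zy}$ be the weight that $y$ would get as a child of $z$. For $t\ge1$, define the total weight, the cancellation rate and the flux by
\begin{gather*}
Q(t)=\E\sum_{z\in\cS_t}W_z,\qquad\kappa(t)=\E\sum_{z\in\cS_t}W_z\sigma_t(z),\\
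F(t)=\E\sum_{z\in\cS_t}\sum_{y\in\cR_t}f(z-y)(W_{zy}-W_z)^+.
\end{gather*}
By Proposition \ref{prop:mom} and \eqref{eq:mass},
\begin{equation}\label{eq:Qbound}
\sup_{t\ge1}Q(t)\le K\sum_iw_i=e^{o(T)}.
\end{equation}

\begin{lem}\label{lem:flux}
There is a $T_0(\epsilon)$, which does not depend on the solution, such that $F(t)\le\epsilon Q(t)+e^{-T/5}$ for all $T\ge T_0(\epsilon)$ and $t\ge1$.
\end{lem}

\begin{proof}
Let $w_{i,j}\le w_i$ be the part of the sum defining $w_i$ in which $k_j\ge1$. Adding one to $k_j$ shows that $w_{i,j}=\theta_jw_{i-j}$.

Take $z\in C_i$ and $y\in C_{i-j}$. If $j\in J$, then $e^{-1/n}w_{i-j}\le w_i$, so this pair contributes nothing to the flux. If $j\notin J$ and $\bar f_j>0$, then
$$f(z-y)(w_{i-j}-w_i)^+\le\bar f_j(\theta_j^{-1}-1)w_{i,j}=\frac\epsilon T\,w_{i,j}.$$
So the contribution of $z$ is at most
$$e^{-\gen(z)/n}\,\frac\epsilon T\sum_{k:\,\langle k\rangle=i}\theta^kX_k,\qquad\text{where }X_k=\sum_{j:\,k_j\ge1}\Phi_t(C_{\langle k\rangle-j}).$$
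Separating the terms with $X_k\le T$, we get
$$F(t)\le\epsilon Q(t)+\sum_k\theta^k\,\E\big[\widetilde\Phi_t(C_{\langle k\rangle})\,X_k\indic{X_k>T}\big].$$
The variable $X_k$ counts the points in $|k|$ distinct cubes, and $x^2\indic{x>T}\le Ke^{x-T/2}$. By Cauchy--Schwarz and Proposition \ref{prop:mom}, the last expectation is at most $Ke^{K|k|-T/4}$. The lemma now follows from \eqref{eq:mass}.
\end{proof}

\subsection{Death Pressure}

\begin{prop}\label{prop:diff}
There is a constant $K_0$, which does not depend on $T$, $\epsilon$ or the solution, such that for $1\le s\le t$,
\begin{align}
Q(t)+\int_s^t\kappa&\le Q(s)+\int_s^tF,\label{eq:Q1}\\
\int_s^tQ&\le K_0\Big(Q(s)+\int_s^{t+3}F\Big).\label{eq:Q2}
\end{align}
\end{prop}

\begin{proof}
A special point $z$ and a regular point $y$ shoot at each other at the same rate $f(z-y)$. One of these shots adds the weight $W_{zy}$, and the other removes $W_z$. Weight changes otherwise only through cancellations. This proves \eqref{eq:Q1}.

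For \eqref{eq:Q2}, we show that special points are often under moderate pressure, and that they are then likely to be cancelled.

\emph{Step 1.} This step is a local and concave version of the computation behind \cite[Proposition 3]{BMN14}. Let $\psi(r)=r/(1+r)$ and
$$V_t=\sum_{z\in\cS_t}W_z\,\psi(r_t(z)),$$
so that $0\le\E V_t\le Q(t)$. Births increase $\psi(r_t(z))$ at the mean rate
$$\lambda\int\big[\psi(r_t(z)+f(x))-\psi(r_t(z))\big]dx\le\frac{\lambda a_0}{1+r_t(z)}.$$
Regular points are rain points, so $r_t(z)$ is finite and is the sum of its jumps. Each point becomes special at most once. Hence the upward variation of $V$ on $[s,t]$ has finite mean. So does its downward variation, and we may compute with drifts.

Fix $z\in\cS_t$ and $y\in\cR_t$, and write $r_z=r_t(z)$, $r_y=r_t(y)$ and $f_{zy}=f(z-y)$. We account for three effects: $z$ makes $y$ its child; $y$ removes $z$; a regular point removes $y$, which lowers $r_z$. Up to the flux term $f_{zy}(W_{zy}-W_z)^+$, their contribution to the drift is at most $W_z$ times
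\begin{align*}
&f_{zy}\big[\psi(r_y)-\psi(r_z)\big]+r_y\big[\psi(r_z-f_{zy})-\psi(r_z)\big]\\
&\qquad\le f_{zy}\psi'(r_z)(r_y-r_z)-r_yf_{zy}\psi'(r_z)=-f_{zy}\,r_z\psi'(r_z),
\end{align*}
by concavity. The sum over $y$ is $-r_z^2\psi'(r_z)=-\psi(r_z)^2$. All the other effects of shots decrease $V$.

For a suitable constant $r_0$,
$$\frac{\lambda a_0}{1+r}-\psi(r)^2\le-\frac12+K\indic{r\le r_0}.$$
Therefore
\begin{equation}\label{eq:step1}
\frac12\int_s^tQ\le Q(s)+\int_s^tF+K\int_s^t\E\sum_{z\in\cS_v}W_z\indic{r_v(z)\le r_0}\,dv.
\end{equation}

\emph{Step 2.} Let $z\in\cS_v$ satisfy $r_v(z)+\sigma_v(z)\le r_0+1$. We claim that, given $\cF_v$, it is cancelled by time $v+3$ with probability at least $c$.

Choose $r_1$ such that the pressure on $z$ of all the points born in $(v,v+1]$ is at most $r_1$ with probability at least $1/2$. Let $G$ be the event that this holds and that, during $(v,v+1]$, $z$ gets no shot from these points or from those counted in $r_v(z)+\sigma_v(z)$. Then
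$$\P(G\mid\cF_v)\ge c_1:=\tfrac12e^{-r_0-1-r_1}.$$
On $G$, the point $z$ is still special at time $v+1$, and $r_{v+1}(z)+\sigma_{v+1}(z)\le r_0+1+r_1$.

Let $\Gamma_M$ be the set of $u\in\Gamma$ such that $\pi_{\widetilde\Phi_{v+1}}(z+u_i)\le M$ for $1\le i\le m$. We have
$$\indic{\pi_\phi(y)>M}\le\sum_{x\in\phi}1\wedge\frac{f(y-x)}M.$$
Integrate this over $y$ in a ball around $z$ and use Proposition \ref{prop:mom}. This gives
$$\E\big[|\Gamma\setminus\Gamma_M|\bigm|\cF_v\big]\le K\int1\wedge\frac fM\le\frac{c_1}2|\Gamma|$$
for a large constant $M$. Thus $\E[1_G|\Gamma_M|\mid\cF_v]\ge c_1|\Gamma|/2$. Lemma \ref{lem:cancel} at time $v+1$ now proves the claim.

\emph{Step 3.} Separate the points with $\sigma_v(z)>1$ from the others. Step 2 gives
$$\E\sum_{z\in\cS_v}W_z\indic{r_v(z)\le r_0}\le\kappa(v)+K\int_v^{v+3}\kappa.$$
So the last term of \eqref{eq:step1} is at most $K\int_s^{t+3}\kappa$. Bounding this by \eqref{eq:Q1} gives \eqref{eq:Q2}.
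\end{proof}

\section{Construction of the Stationary Regime}\label{sec:stat}

\subsection{Decay of the Special Points}

For a solution $\Phi$, let
$$\Delta_\Phi(t)=\P\big(\cS_s\cap C_0\ne\emptyset\text{ for some }s\in[t,t+1]\big).$$

\begin{prop}\label{prop:decay}
Let Assumption 1 hold, and let $\epsilon>0$ and $\beta<\infty$. There is an integer $j_0=j_0(\epsilon,\beta)$ such that every invariant solution $\Phi$ with $\beta_{\Phi_0}\le\beta$ has the following properties.
\begin{enumerate}
\item $\Delta_\Phi(t)\to0$ as $t\to\infty$.
\item For every $t\ge1$, there is a $j\in\{0,\dots,j_0\}$ with $\Delta_\Phi(t+j)<\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
Here constants may depend on $\epsilon$ and $\beta$. By Lemma \ref{lem:balance}, $\nu(0,\infty)\le\beta$. Both claims therefore follow if we show that, for $t\ge1$,
\begin{equation}\label{eq:impl}
\Delta_\Phi(t)\ge\epsilon\quad\Longrightarrow\quad\nu(t,t+3]\ge c.
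\end{equation}

By Lemma \ref{lem:balance} and Proposition \ref{prop:dens}, the intensity of $\widetilde\Phi_s$ is at most $\beta^*+\beta$ for all $s$. Let $\mathcal X$ consist of $\Phi_t$ and the points born in $(t,t+1]$. For every $s\in[t-1,t]$, it is contained in the union of $\Phi_s$ and an independent Poisson process of intensity at most $2\lambda$. Hence
$$\E\sum_{x\in\mathcal X\cap C_0}\pi_{\mathcal X}(x)\le\E\sum_{x\in\Phi_s\cap C_0}\pi_{\Phi_s}(x)+K.$$
Integrated over $s$, the first term on the right is the mean number of deaths in $C_0$ during $(t-1,t]$, which is at most $K$. So the left side is at most $K$. The same holds with $\Phi^0$ in place of $\Phi$. Also, for a fixed ball $B$, we have $\E\int_B\pi_{\mathcal X}\le K$ in both cases. We take $B$ large enough to contain $C_0+u_i$ for all $u\in\Gamma$ and all $i$.

Let $\tau$ be the first time in $[t,t+1]$ at which $C_0$ contains a special point $z$, or $t+1$ if there is none. Suppose that $\Delta_\Phi(t)\ge\epsilon$. By Markov's inequality, with probability at least $\epsilon/2$ such a $z$ exists and
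$$r_\tau(z)+\sigma_\tau(z)+\int_B\pi_{\widetilde\Phi_\tau}\le K.$$
This event belongs to $\cF_\tau$. On it, the bound of Lemma \ref{lem:cancel} is at least $c$, by Jensen's inequality. This proves \eqref{eq:impl}.
\end{proof}

\begin{prop}\label{prop:exp}
Under Assumptions C and E, there is an $\alpha>0$ such that $\Delta_\Phi(T)\le Ke^{-\alpha T}$ for all $T\ge0$ and all solutions $\Phi$.
\end{prop}

\begin{proof}
Take $L=8K_0$ and $\epsilon=1/(2L+6)$. We may assume that $T$ is large. We use the weights of Section \ref{sec:diff}, and write $\eta=e^{-T/5}$.

For $s\ge1$, let $Q^*$ be the supremum of $Q$ on $[s,s+L+3]$. By \eqref{eq:Q1} and Lemma \ref{lem:flux}, $Q^*\le Q(s)+Q^*/2+K\eta$. Hence
$$Q^*\le2Q(s)+K\eta,\qquad\int_s^{s+L+3}F\le Q(s)+K\eta.$$
Apply the first bound from each starting time in $[s,s+L]$, and insert the second in \eqref{eq:Q2}. This gives
$$L\,Q(s+L)\le2\int_s^{s+L}Q+K\eta\le4K_0Q(s)+K\eta,$$
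that is, $Q(s+L)\le Q(s)/2+K\eta$. Iterating from $s=1$ and using \eqref{eq:Qbound}, we obtain
$$Q(T)+\int_T^{T+1}F\le e^{-cT}.$$

Let $\tau$ be the first time in $[T,T+1]$ at which $C_0$ contains a special point, or $T+1$ if there is none. The argument for \eqref{eq:Q1}, stopped at $\tau$, gives $\E\sum_{z\in\cS_\tau}W_z\le e^{-cT}$.

A special point of $C_0$ has weight at least $1/e$, unless its generation exceeds $n$. In that case, it and its nearest $n-1$ ancestors form a chain of rain points. By Lemma \ref{lem:chain},
$$\Delta_\Phi(T)\le e^{1-cT}+\frac{(KT^2)^n}{\lfloor n/2\rfloor!}.$$
Since $n\ge T^5$, the last term is at most $e^{-T}$ for large $T$.
\end{proof}

\subsection{Coupling from the Past}

We now let the input cover the whole time axis. For a solution given only from time $0$, we add the missing part of the input independently. Let $X_s$ be the trace of $\Phi^{-s}$ on the space-time window $C_0\times[0,1]$.

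\begin{lem}\label{lem:cftp}
Suppose that $\P(X_s\ne X_{s'})\to0$ as $s,s'\to\infty$. Then there is a solution $(\Upsilon_t)_{t\in\R}$ such that, on every bounded space-time window, $\Phi^{-s}=\Upsilon$ with probability tending to $1$ as $s\to\infty$. It is a function of the input, and it is invariant and stationary.
\end{lem}

\begin{proof}
By shifting, the hypothesis holds for every bounded window. By the Borel--Cantelli lemma, along a sequence $s_k$ which grows fast enough, the processes $\Phi^{-s_k}$ are a.s.\ eventually equal on every bounded window. Call the limit $\Upsilon$. It is adapted to the input.

Equation \eqref{eq:sol} says that each shot between two living points kills its target, and that each death occurs at such a shot. Distinct shots a.s.\ have distinct times, so each instance of these rules involves two given points and one given time. It therefore passes to the limit. As a limit in probability, $\Upsilon$ does not depend on the sequence $s_k$. Hence it commutes with the shifts of space and time.
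\end{proof}

\begin{thm}\label{thm:inv}
Let $f$ be even, with $0<\int f<\infty$. Then the stationary regime $\Upsilon$ of Lemma \ref{lem:cftp} exists, and $0<\beta_{\Upsilon_0}<\infty$. For every invariant solution $\Phi$ with $\beta_{\Phi_0}<\infty$, and every bounded Borel set $B$,
$$\P\big(\Phi_s\cap B=\Upsilon_s\cap B\text{ for all }s\in[t,t+1]\big)\longrightarrow1\qquad(t\to\infty).$$
In particular, $\Phi_t\cap B$ converges in total variation to $\Upsilon_0\cap B$. The law of $\Upsilon_0$ is the only stationary distribution of an invariant solution with finite intensity.
\end{thm}

\begin{proof}
For $u\ge0$, the process $\Phi^{-u}$ seen from time $0$ is an invariant solution, whose initial intensity is at most $\beta^*$. Write $\Delta_u$ for $\Delta_{\Phi^{-u}}$. By a time shift, $\P(X_s\ne X_{s+u})=\Delta_u(s)$.

Let $\epsilon>0$ and $s'\ge s\ge1$. By the second part of Proposition \ref{prop:decay}, some $j\le j_0(\epsilon,\beta^*)$ satisfies $\P(X_{s+j}\ne X_{s'+j})<\epsilon$. Therefore
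$$\P(X_s\ne X_{s'})\le\epsilon+\max_{0\le j\le j_0}\big(\Delta_j(s)+\Delta_j(s')\big).$$
By the first part, the maximum tends to $0$ as $s\to\infty$. So Lemma \ref{lem:cftp} applies.

By Fatou's lemma, $\beta_{\Upsilon_0}\le\beta^*$. The intensity is positive because every rain point lives for a positive time. Finally, Proposition \ref{prop:decay} applies both to $\Phi$ and to $(\Upsilon_t)_{t\ge0}$. Each of them thus agrees with $\Phi^0$ on $B\times[t,t+1]$ with probability tending to $1$.
\end{proof}

\begin{thm}\label{thm:unif}
Let Assumptions 0, C and E hold. Then $\Upsilon$ exists, and $\E e^{\Upsilon_0(C_0)}<\infty$. There are $K<\infty$ and $\alpha>0$, depending only on $d$, $\lambda$ and $f$, such that for every solution $\Phi$, whatever its initial condition, every $i\in\Z^d$ and every $t\ge0$,
$$\P\big(\Phi_s\cap C_i\ne\Upsilon_s\cap C_i\text{ for some }s\ge t\big)\le Ke^{-\alpha t}.$$
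In particular, the law of $\Upsilon_0$ is the only stationary distribution.
\end{thm}

\begin{proof}
By Proposition \ref{prop:exp}, $\P(X_s\ne X_{s'})\le Ke^{-\alpha s}$ for $s'\ge s$. So Lemma \ref{lem:cftp} applies, and the moment bound comes from Proposition \ref{prop:mom}.

A translate of a solution is a solution, so Proposition \ref{prop:exp} holds for every cube $C_i$. Apply it to $\Phi$ and to $\Upsilon$, and sum over $T=t,t+1,\dots$.
\end{proof}

\section{Limits of the Convergence}\label{sec:sharp}

Both arguments of this section use the following symmetry. For two disjoint groups of points, the number of kills of the first by the second and the number of kills of the second by the first have the same compensator.

\subsection{Necessity of Crowding}

\begin{thm}\label{thm:nec}
Suppose that Assumption C fails. Then there are finite configurations $\phi_n\subset C_0$ such that, for every fixed $t$, the solution started from $\phi_n$ satisfies $\Phi_t(C_0)\to\infty$ in probability as $n\to\infty$.

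Consequently, under Assumption E, the law of $\Phi_t\cap C_0$ converges in total variation to a common limit, uniformly in the initial condition, if and only if Assumption C holds.
\end{thm}

\begin{proof}
Choose $\phi_n$ with $n$ points whose pairwise rates are all below $n^{-3}$. On average, at most $t/n$ of them are killed by one another by time $t$.

By symmetry, the mean number of them killed by rain points is the mean number of rain points that they kill. For every $R$, this is at most
$$\lambda t\int1\wedge(t\pi_{\phi_n})\le\lambda t\Big((2R+1)^d+n\int_{\|x\|>R}1\wedge(tf)\Big).$$
It is therefore $o(n)$, and $\P(\Phi_t(C_0)\ge n/2)\to1$. The converse implication is Theorem \ref{thm:unif}.
\end{proof}

\subsection{An Initial Condition Which Is Not Attracted}

We now take $d=1$. The idea is to use distant initial clusters to shield a region $U$ from all its neighbors, except those near the origin. Points then pile up in $U$, and they empty the interval $[0,1]$.

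Let $O=20\Z+10$. Call a pair $(f,\phi)$ \emph{simple} if $\phi$ is a finite subset of $O+[-1,2]$ and $f$ is a finite sum
$$f=\sum_{v\in O}c_v1_{[v-1,v+1]},\qquad0\le c_v=c_{-v}\le e^{-|v|-1}.$$
For such an $f$, two points of $O+[-1,2]$ never interact.

\begin{lem}\label{lem:stage}
Let $(f_0,\phi_0)$ be simple, with $\supp f_0\cup\phi_0\subset[-R,R]$ and $R\ge10$. Let $\epsilon>0$. There are a simple pair $(f_0+g,\phi_0\cup\zeta)$ and a time $t\ge1/\epsilon$ with the following properties.
\begin{enumerate}
\item $g\ge0$, $g=0$ on $[-2R,2R]$, and $\int g\le\epsilon$.
\item $\zeta$ is disjoint from $[-R,R]$, and exerts no pressure there under $f_0+g$.
\item The solution for this pair satisfies $\P(\Phi_t([0,1])>0)\le\epsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\ell\in O$ with $\ell\ge10R$, and put $\ell'=101\ell$, $V=\{\pm\ell,\pm3\ell\}$ and $U=V+[0,1]$. Let $g=g_1+g_2$, where
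$$g_1=\epsilon_11_{V+[-1,1]},\qquad g_2=\epsilon_21_{\{\pm\ell'\}+[-1,1]}.$$
The set
$$D=\big(U+\supp(f_0+g_1)\big)\setminus[-1,2]$$
is a finite union of intervals $w+[-1,2]$ with $w\in20\Z$, and it lies in $\{\ell/2\le|x|\le7\ell\}$. Let $\zeta$ have $M$ points in each of the unit intervals which make up $\ell'+D$.

For small $\epsilon_1,\epsilon_2>0$, the pair is simple and the first two properties hold. We fix $\epsilon_1$. We then take $t$ large, $\epsilon_2$ small and $M$ large, in this order.

All the points of $U$ are rain points, and they interact only with rain points. They can be killed in three ways.

\emph{By a point of $[-1,2]$.} Let $Y$ be the number of these kills up to time $t$, and $Y'$ the number of kills in the opposite direction. By symmetry, $\E(Y-Y')^2=2\E Y'\le6\lambda t$. Moreover, $Y'$ is at most the number of births in $[-1,2]$. This interval has length $3$, whereas $U$ has length $4$. By Chebyshev's inequality, the number of births in $U$ before $t-1$ is at least $Y+\lambda t/2$, except with probability $O(1/t)$. This bound is uniform in $\epsilon_2$ and $M$.

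\emph{Through $g_2$.} The mean number of these kills up to time $t$ is at most $16\lambda^2t^3\epsilon_2$.

\emph{By a point of $D$.} By symmetry, the mean number of deaths in $\zeta$ up to time $t$ is at most the mean number of births in a bounded set which does not depend on $M$. So, with probability tending to $1$ as $M\to\infty$, fewer than $M/2$ points of $\zeta$ die. As long as this is the case, each point of $D$ dies at rate at least $\epsilon_2M/2$. The total time lived in $D$ before $t$ thus tends to $0$ in probability. So does the compensator of the number of kills in question, and hence so does this number.

It follows that, with probability at least $1-\epsilon/2$, we have $\Phi_s(U)\ge\lambda t/2$ for all $s\in[t-1,t]$. While this bound holds, each point of $[0,1]$ dies at rate at least $\mu=\epsilon_1\lambda t/2$. Therefore
$$\P(\Phi_t([0,1])>0)\le\frac\epsilon2+\lambda te^{-\mu}+\frac\lambda\mu,$$
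which is at most $\epsilon$ for large $t$.
\end{proof}

\begin{thm}\label{thm:counter}
Let $d=1$ and $\lambda>0$. There are an even function $f$ with $0\le f(x)\le e^{-|x|}$ and $\int f>0$, an admissible configuration $\phi$ with locally bounded pressure, and times $t_k\to\infty$, such that the unique solution started from $\phi$ satisfies
$$\P\big(\Phi_{t_k}([0,1])>0\big)\longrightarrow0.$$
In particular, $\Phi_t$ does not converge in distribution to $\Upsilon_0$.
\end{thm}

\begin{proof}
Starting from $(0,\emptyset)$, apply Lemma \ref{lem:stage} repeatedly, with $\epsilon\le2^{-k}$ at stage $k$. This gives simple pairs $(f_k,\phi_k)$ and times $t_k$.

After stage $k$, choose the next radius $R_k\ge k$, larger than the previous ones, so that $[-R_k,R_k]$ contains $\supp f_k\cup\phi_k$. Since $\phi_k$ is admissible, we can also require the following: with probability at least $1-2^{-k}$, this interval contains the investigation sets at time $t_k$ of all the points of $[-k,k]$ in the $k$-th system.

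Let $f=\lim f_k$ and $\phi=\bigcup\phi_k$. The points added at a stage $j>k$ do not interact with $[-R_k,R_k]$. This holds for $f_j$ by the second property of the lemma, and for $f-f_j$ by the first. So $\phi$ is locally finite and $\pi_\phi$ is locally bounded.

Obtain the shots of the $k$-th system by thinning those of $(f,\phi)$. The mean number of additional shots before $t_k$ which involve a point of $[-R_k,R_k]$ is at most
$$2\lambda t_k^2\big(2\lambda R_kt_k+|\phi_k|\big)\int(f-f_k).$$
We choose the values of $\epsilon$ at the later stages so small that this is at most $2^{-k}$.

Then, with probability at least $1-2^{1-k}$, the points of $[-k,k]$ have the same investigation sets and the same histories up to $t_k$ in both systems. Letting $k\to\infty$ shows that $\phi$ is admissible. It also gives $\P(\Phi_{t_k}([0,1])>0)\le3\cdot2^{-k}$, whereas $\Upsilon_0$ has positive intensity by Theorem \ref{thm:inv}.
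\end{proof}

\begin{rem}
Some questions remain open. Theorem \ref{thm:inv} gives no rate, and non-integrable functions are covered only under Assumptions C and E. We do not know whether Assumption E is needed in Theorem \ref{thm:unif}, nor whether other stationary distributions can exist when Assumption C fails.
\end{rem}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:exist}}\label{app:exist}

Label each rain point by its cube and its rank of arrival in that cube. Let $\omega$ denote the input. Let $\mathbf d^n$ be the family of death times for the initial condition $\phi\cap[-n,n]^d$, with $d^n_p=0$ for the omitted initial points. It takes values in a countable power of $[0,\infty]$, which is compact and metrizable.

Along a subsequence, $(\omega,\mathbf d^n)$ converges in law to some $(\omega,\mathbf d)$. The law of $\omega$ is fixed. So, by approximation in $L^1$, expectations converge for all bounded functions which are measurable in $\omega$ and continuous in the death times.

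By hypothesis, each point $p$ a.s.\ receives finitely many shots in bounded time. So the set $E_p=\{0,\infty\}\cup\bigcup_qN_{qp}$ is compact, and it can accumulate only at $\infty$. The right side of \eqref{eq:sol} is therefore continuous on $\prod_qE_q$. Hence the set $G_p(\omega)$ of the elements of this product which satisfy \eqref{eq:sol} at $p$ is closed. It contains $\mathbf d^n$ for large $n$. Testing with the distance to $G_p(\omega)$ shows that $\mathbf d\in G_p(\omega)$ a.s.

For each $n$, the family $(d^n_p\wedge t)_p$ is conditionally independent of $\omega$ given the input up to $t$. This property passes to the limit by the same convergence. So $\mathbf d$ is non-anticipating for the usual augmentation of the filtration generated by the input and these truncated death times.\qed

\subsection{Proof of Equation \eqref{eq:gap}}\label{app:disc}

Truncate $f$ to an even bounded function $f_1$ of bounded support, with $h\le f_1\le f$, whose integral $a_1$ satisfies $\sqrt{a_1}(1+4\delta)\ge1+3\delta$. The constants below do not depend on $\ell$.

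Write $\rho=\rho_{\mathcal X}$, $H=H_{\mathcal X}$ and $\beta=\beta_{\mathcal X}$. The field $\rho$ is invariant, with mean $\beta$. Let $\hat f(x,y)$ be the average of $f_1(x'-y)$ over $x'$ in the cell of $x$. Then
$$\widehat H(y):=\sum_{x\in\mathcal X}\hat f(x,y)\big(\rho(x)+\rho(y)\big)=(f_1*\rho^2)(y)+\rho(y)(f_1*\rho)(y).$$
Lemma \ref{lem:gap} with $g=f_1/a_1$ gives $\E\widehat H(0)^{1/2}\ge(1+3\delta)\beta$.

Let $e(x,y)=|\hat f(x,y)-f_1(x-y)|$. By continuity of translations in $L^1$, we have $\int e(x,y)\,dy\le\eta$ for all $x$, where $\eta\to0$ as $\ell\to0$. Moreover,
$$\sqrt{\widehat H(y)}\le\sqrt{H(y)}+\Big(\rho(y)\sum_{x\in\mathcal X}e(x,y)\Big)^{1/2}+\sum_{i\in\Z^d}\Big(\sum_{x\in\mathcal X\cap C_i}e(x,y)\rho(x)\Big)^{1/2}.$$
Integrate over $y\in C_0$ and take expectations. By Cauchy--Schwarz and invariance, the second term gives at most $\sqrt\eta\,\beta$.

Put $M=\sum_{x\in\mathcal X\cap C_0}\rho(x)$. By invariance, the third term gives
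$$\E\int_{\R^d}\Big(\sum_{x\in\mathcal X\cap C_0}e(x,y)\rho(x)\Big)^{1/2}dy\le K\sqrt\eta\;\E\sqrt M,$$
since the integrand vanishes outside a fixed ball $B$.

To bound $\E\sqrt M$, consider the function $y\mapsto\sum_{x\in\mathcal X\cap C_0}f_1(x-y)\rho(x)$. It vanishes outside $B$, if $B$ is large enough. It has integral $a_1M$, and it is at most both $H(y)$ and $M\sup f_1$. Hence
$$a_1M\le\sqrt{M\sup f_1}\int_B\sqrt H,$$
so that $\E\sqrt M\le K\,\E\sqrt{H(0)}$. Altogether,
$$(1+3\delta-\sqrt\eta)\,\beta\le(1+K\sqrt\eta)\,\E\sqrt{H(0)}.$$
This gives \eqref{eq:gap} for small $\ell$.\qed

\subsection{Table of Notation}

\begin{center}
\begin{tabular}{|l|p{8.8cm}|}
\hline
$a$, $a_0$ & Integrals of $f$ and of $1\wedge f$\\ \hline
$\beta_{\mathcal X}$, $\beta^*$ & Intensity of $\mathcal X$; bound on the intensities of $\Phi^0$\\ \hline
$C_i$ & Unit cube $i+[0,1)^d$\\ \hline
$\Delta_\Phi(t)$ & Probability of a special point in $C_0\times[t,t+1]$\\ \hline
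$\bar f_j$ & Supremum of $f$ on $j+(-1,1)^d$\\ \hline
$h$, $m$, $\Gamma$ & Data describing cycles of odd length $m+1$\\ \hline
$\nu(I)$ & Mean number of cancellations in $C_0\times I$\\ \hline
$\Phi^s$, $\widetilde\Phi_t$ & Solution started empty at time $s$; $\Phi_t\cup\Phi^0_t$\\ \hline
$\pi_\phi(x)$ & Pressure of $\phi$ at $x$\\ \hline
$Q$, $\kappa$, $F$ & Total weight, cancellation rate and flux\\ \hline
$\cR_t$, $\cS_t$ & Regular and special points\\ \hline
$r_t(z)$, $\sigma_t(z)$ & Pressure on $z$ of the regular points, and of the special points of its kind\\ \hline
$T_{pq}$ & Duel of $p$ and $q$\\ \hline
$\Upsilon$ & Stationary regime\\ \hline
$w_i$, $W_z$ & Weights of the cube $C_i$ and of the special point $z$\\ \hline
\end{tabular}
\end{center}

\end{document}
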